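\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}

\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\Ex}{\mathop{\mathbb{E}}}
\newcommand{\ba}{\bm a}
\newcommand{\bb}{\bm b}
\newcommand{\bh}{\bm h}
\newcommand{\bi}{\bm i}
\newcommand{\bu}{\bm u}
\newcommand{\bw}{\bm w}
\newcommand{\bx}{\bm x}
\newcommand{\bA}{\bm A}
\newcommand{\bQ}{\bm Q}
\newcommand{\bT}{\bm T}
\newcommand{\bY}{\bm Y}
\newcommand{\bnu}{\bm \nu}
\newcommand{\bpi}{\bm \pi}
\newcommand{\one}{\bm 1}
\newcommand{\avg}{\mathsf{avg}}
\newcommand{\inj}{\mathsf{inj}}
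\newcommand{\Var}{\mathsf{Var}}
\newcommand{\CAdv}{\mathsf{CAdv}}
\renewcommand{\epsilon}{\varepsilon}

\title{Low coordinate degree lower bounds for generalized stochastic block models: A short proof by shrinking the population}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short, self-contained proof of Kunisky's two general lower bounds against low coordinate degree functions for testing in generalized stochastic block models.
One is the tradeoff between degree and signal strength at every marginal order $p_* \geq 2$, and the other is the bound at the Kesten--Stigum threshold for $p_* = 2$.
The new step is a comparison of falling factorials, which bounds the degree $d$ part of the likelihood ratio by a moment computed on a population of size $O(d)$ instead of $n$.
On so small a population, crude estimates suffice.
The first theorem follows by bounding a random variable by its maximum, and the second by the method of types.
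The nets, vector Bernstein inequality, estimates for Pearson's statistic, and truncation argument of the original proof are not needed.
Both theorems come out slightly stronger than originally stated.
\end{abstract}

\tableofcontents

\section{Introduction}

\emph{Low coordinate degree functions (LCDF)} are sums of functions that each read only a few observations.
Hopkins \cite{Hop18} proposed them as a model of efficient hypothesis tests, and Kunisky \cite{Kun24a, Kun24b} developed tools for proving that they fail.
The main result of \cite{Kun24b} is a pair of such lower bounds for models in which $n$ individuals carry hidden labels and each set of $p$ individuals produces a noisy observation.
These cover community detection in graphs and hypergraphs, group synchronization, and planted XOR-SAT.

The proof in \cite{Kun24b} has two stages.
The first reduces the problem to the moments of a polynomial in a multinomial vector with $n$ trials.
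The second, and longer, controls those moments through sharp concentration estimates that hold uniformly in $n$.
We keep the first stage, which we prove directly, and replace the second.
Our observation is that the $d$th moment is a sum of nonnegative terms, each involving at most $pd$ individuals.
It can therefore be compared, term by term, with the same moment for a population of size $O(d)$.

\subsection{Generalized Stochastic Block Models}

All definitions in this introduction are equivalent to those of \cite{Kun24b}.

\begin{definition}[Generalized stochastic block model]
Fix $p \geq 2$, $k \geq 1$, and probability measures $(\mu_{\ba})_{\ba \in [k]^p}$ on a measurable space $\Omega$, with average $\mu_{\avg} = k^{-p}\sum_{\ba} \mu_{\ba}$.
The \emph{generalized stochastic block model (GSBM)} of size $n$ is the following pair of laws for $\bY = (Y_S)_{S \in \binom{[n]}{p}}$.
\begin{enumerate}
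\item Under $\QQ$, the $Y_S$ are independent with law $\mu_{\avg}$.
\item Under $\PP$, a label vector $\bx \in [k]^n$ is chosen uniformly, and given $\bx$ the $Y_S$ are independent with laws $\mu_{\bx_S}$.
Here $\bx_S = (x_{s_1}, \dots, x_{s_p})$ for $S = \{s_1 < \cdots < s_p\}$.
\end{enumerate}
\end{definition}

Write $\ell_{\ba} = d\mu_{\ba}/d\mu_{\avg} - 1$.
This function has mean zero under $\mu_{\avg}$, and it is bounded because $\mu_{\ba} \leq k^p \mu_{\avg}$.

\begin{assumption}[Weak symmetry]
\label{ass:sym}
For all $\ba, \bb \in [k]^p$, the value of $\EE_{\mu_{\avg}}[\ell_{\ba}\ell_{\bb}]$ does not change when the same permutation is applied to the coordinates of $\ba$ and of $\bb$.
\end{assumption}

\noindent
We assume this throughout.
Of the two other standing assumptions in \cite{Kun24b}, regularity holds automatically since $\ell_{\ba}$ is bounded, and non-triviality will not be needed.

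\subsection{Low Coordinate Degree Algorithms}

\begin{definition}[Coordinate degree]
A function has \emph{coordinate degree at most $D$} if it is a finite sum of functions in $L^2(\QQ)$, each depending on at most $D$ of the observations $Y_S$.
We write $V_{\leq D}$ for the space of these functions.
\end{definition}

\begin{definition}[Strong separation]
Functions $f_n$ \emph{strongly separate} $\QQ_n$ from $\PP_n$ if, as $n \to \infty$,
\[ \EE_{\PP_n} f_n - \EE_{\QQ_n} f_n = \omega\Big(\sqrt{\Var_{\QQ_n} f_n} + \sqrt{\Var_{\PP_n} f_n}\Big). \]
\end{definition}

\noindent
Lower bounds against LCDF imply lower bounds against polynomials of the same degree.
See \cite{Hop18, KWB19} for their interpretation as evidence of computational hardness.

\subsection{Main Results: General Theory}

The hypotheses concern one tensor, whose $p$ axes are each indexed by pairs of labels.

\begin{definition}[Characteristic tensor and marginal order]
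The \emph{characteristic tensor} $\bT$ of a GSBM has entries
\[ T_{(a_1, b_1), \dots, (a_p, b_p)} = \frac{1}{p!}\, \EE_{\mu_{\avg}}[\ell_{\ba} \ell_{\bb}]. \]
For $0 \leq j \leq p$, the \emph{marginal} $\bT^{(j)}$ is obtained by averaging each of the last $p - j$ indices uniformly over $[k]^2$.
The GSBM has \emph{marginal order at least $p_*$} if $\bT^{(j)} = \bm 0$ for all $j < p_*$.
\end{definition}

\noindent
We have $\bT^{(p)} = \bT$, and $\bT^{(0)} = 0$ because $\sum_{\ba}\ell_{\ba} = 0$.
Assumption~\ref{ass:sym} says that $\bT$ is symmetric, so it does not matter which $p - j$ indices are averaged.
The \emph{injective norm} of a symmetric $j$-tensor is $\|\bm X\|_{\inj} = \max_{\|\bm v\| = 1} |\langle \bm X, \bm v^{\otimes j}\rangle|$.
For $j = 2$ this is the operator norm.

In both theorems, $p$ and $k$ are fixed and $(\QQ_n, \PP_n)$ is a GSBM of size $n$ with characteristic tensor $\bT_n$.
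The measures $\mu_{\ba}$ may depend on $n$.

\begin{theorem}[General marginal order]
\label{thm:general}
Let $2 \leq p_* \leq p$ and $c = 1/(2e(p+1)^p)$.
Suppose that, for all large $n$, the marginal order is at least $p_*$, that $1 \leq D(n) \leq n$, and that
\[ \|\bT_n\|_{\inj} \leq c\, n^{-\frac{2p - p_*}{2}} D(n)^{-\frac{p_* - 2}{2}}. \]
Then functions of coordinate degree at most $D(n)$ do not strongly separate $\QQ_n$ from $\PP_n$.
\end{theorem}

\begin{theorem}[Marginal order 2]
\label{thm:two}
Let $C > 0$ and $\epsilon \in (0, 1)$.
Suppose that, for all large $n$, the marginal order is at least 2 and
\[ \|\bT_n^{(2)}\| \leq (1 - \epsilon)\frac{k^2}{p(p-1)}\frac{1}{n^{p-1}}, \qquad \|\bT_n^{(j)}\|_{\inj} \leq \frac{C}{n^{p-1}} \quad \text{for } 3 \leq j \leq p. \]
Then, for some $\delta = \delta(p, k, C, \epsilon) > 0$, functions of coordinate degree at most $\delta n$ do not strongly separate $\QQ_n$ from $\PP_n$.
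\end{theorem}

These contain Theorems~1.13 and~1.14 of \cite{Kun24b}, respectively.
The first of those assumes the norm bound for every marginal, requires $D(n) \leq cn$, and has an unspecified constant $c$ depending on $k$ as well as $p$.
The second is stated for degree $O(n/\log n)$, although its proof can also be pushed to linear degree.
These gains are by-products, and our contribution is the simpler argument.

The closest earlier work is \cite{Kun24b} itself, whose proof is the only one we know in this generality.
After the reduction to moments, it proves a vector Bernstein inequality with the sharp variance by a net argument.
From this it deduces a tail bound for Pearson's $\chi^2$ statistic, and then moment bounds by integration.
For marginal order 2 it also takes a union bound over the marginals, and splits the expectation of a truncated exponential into small and large deviations in the manner of \cite{KWB19}.

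We use Lemma~\ref{lem:shrink} instead, which replaces $n$ by $Md$ in the $d$th moment, for a constant $M$ of our choice.
Theorem~\ref{thm:general} is then immediate with $M = p + 1$, and involves no concentration estimate.
For Theorem~\ref{thm:two} we take $M$ large and sum over all possible empirical distributions of the labels.
On the original population this would cost a factor $(n+1)^{k^2}$, which we cannot afford.
After shrinking it costs $(Md + 1)^{k^2}$, which a geometric series in $d$ absorbs.

Apart from this comparison between population sizes, which we have not seen used for low degree lower bounds, our ingredients are known and are credited where they appear.
The comparison has two relatives in other areas.
Agrawal \cite{Agr20} removes the polynomial loss in the method of types by a different route, bounding the moment generating function of the empirical relative entropy.
The polynomial method of Chen, Garza-Vargas, Tropp, and van Handel \cite{CGTV24} also improves crude moment bounds by using the algebraic dependence of moments on the dimension.
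We use neither result.

\subsection{Main Results: Applications}

Theorem~\ref{thm:two} gives the block model and truth-or-Haar applications of \cite{Kun24b} at linear degree.

\begin{corollary}[Graph and hypergraph block models]
\label{cor:sbm}
Let $\bQ = (Q_{\ba})_{\ba \in [k]^p}$ be a fixed nonnegative symmetric tensor with average entry $q > 0$.
Let $\overline{\bQ}$ be the matrix obtained by summing over its last $p - 2$ indices, and suppose that $\overline{\bQ}\one = \lambda\one$.
Let $\mu_{\ba}$ be Bernoulli with mean $Q_{\ba}/\binom{n}{p-1}$.
If
\[ (p - 1)\,\big\|\overline{\bQ} - \tfrac{\lambda}{k}\one\one^{\top}\big\|^2 < k^{p-1}\lambda, \]
then, for some $\delta > 0$, strong separation is impossible at coordinate degree $\delta n$.
\end{corollary}

\noindent
This condition says that the model is below the Kesten--Stigum threshold.
For the symmetric graph model, earlier low degree bounds appear in \cite{HS17, BBKMW21}.
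Li \cite[Lemma 5.2]{Li26} bounds the low degree advantage in that model when the number of communities grows with $n$, a regime we do not treat.

\begin{corollary}[Group problems]
\label{cor:group}
Let the labels and observations lie in a finite group $G$.
Let $\mu_{(g,h)}$ output $gh^{-1}$ with probability $\gamma/\sqrt{n}$, and a uniform element of $G$ otherwise.
If $0 < \gamma < 1$, then, for some $\delta > 0$, strong separation is impossible at coordinate degree $\delta n$.
For abelian $G$, the same holds with $gh$ in place of $gh^{-1}$.
\end{corollary}

\section{Preliminaries}

\subsection{Notation}

We write $(N)_v = N(N-1)\cdots(N - v + 1)$ for the falling factorial and $\one$ for the all-ones vector.
The norm $\|\cdot\|$ is Euclidean for vectors and the operator norm for matrices.
For a sequence $\bx$ and a tuple of indices $\bi = (i_1, \dots, i_p)$, we set $\bx_{\bi} = (x_{i_1}, \dots, x_{i_p})$.

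Throughout, $\bx$ and $\bx'$ are independent infinite sequences of independent uniform labels in $[k]$, and $w_i = (x_i, x_i')$.
Thus the $w_i$ are independent and uniform on $[k]^2$.
Let $\Delta$ be the set of probability vectors on $[k]^2$, let $\bu \in \Delta$ be the uniform one, and let $\bpi_N \in \Delta$ be the empirical distribution of $w_1, \dots, w_N$.

\subsection{The Method of Types}

The two standard facts below are used only for Theorem~\ref{thm:two}.
They concern the relative entropy of $\bnu \in \Delta$ with respect to $\bu$,
\[ H(\bnu) = \sum_{w \in [k]^2} \nu_w \log(k^2\nu_w), \]
where $0 \log 0 = 0$.
The first is the basic estimate of the method of types \cite[Section 11.1]{CT06}.

\begin{proposition}
\label{prop:types}
For every $g: \Delta \to [0, \infty)$, we have $\EE\, g(\bpi_N) \leq (N+1)^{k^2} \sup_{\bnu \in \Delta} g(\bnu)e^{-NH(\bnu)}$.
\end{proposition}
\begin{proof}
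There are at most $(N+1)^{k^2}$ possible values $\bnu$ of $\bpi_N$.
Each sequence with empirical distribution $\bnu$ has probability $k^{-2N} = e^{-NH(\bnu)}\prod_w \nu_w^{N\nu_w}$.
The last product is the probability of that sequence under independent sampling from $\bnu$.
Summing over these sequences gives $\Pr[\bpi_N = \bnu] \leq e^{-NH(\bnu)}$.
\end{proof}

\begin{proposition}
\label{prop:taylor}
Let $\bnu \in \Delta$, $\bh = \bnu - \bu$, and $H = H(\bnu)$.
Then
\[ \|\bh\|^2 \leq 2H \qquad \text{and} \qquad \|\bh\|^2 \leq \frac{2H}{k^2} + (2H)^{3/2}. \]
\end{proposition}
\begin{proof}
Apply Taylor's theorem to $s \mapsto s\log(k^2 s)$ at $s = k^{-2}$.
Since $\sum_w h_w = 0$, we get $2H = \sum_w h_w^2/\xi_w$ for some $0 < \xi_w \leq \max(k^{-2}, \nu_w)$.
The bound $\xi_w \leq 1$ gives the first claim.
Hence $\xi_w \leq k^{-2} + \|\bh\| \leq k^{-2} + \sqrt{2H}$, which gives the second.
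\end{proof}

\section{Main Lower Bounds}

Fix one GSBM of size $n$ with marginal order at least $p_*$, and write $\bT = \bT_n$.
This tensor stays fixed when we vary the population size $N$ below.

\subsection{Coordinate Advantage Bound}

\begin{definition}[Coordinate advantage]
$\CAdv_{\leq D} = \sup\{\EE_{\PP} f : f \in V_{\leq D},\ \EE_{\QQ} f^2 \leq 1\}$.
\end{definition}

\noindent
Centering $f \in V_{\leq D}$ shows that $\EE_{\PP} f - \EE_{\QQ} f \leq \CAdv_{\leq D}\sqrt{\Var_{\QQ} f}$.
To rule out strong separation, it is therefore enough to bound $\CAdv_{\leq D}$ by a constant independent of $n$.

Let $I$ be a $d \times p$ array of positive integers, with rows $\bi_1, \dots, \bi_d$ and with any repetitions allowed.
Define its \emph{weight}, and the total weight on a population of size $N$, by
\begin{equation}
\label{eq:Z}
W(I) = \EE \prod_{t = 1}^d T_{\bw_{\bi_t}}, \qquad Z_d(N) = \sum_{I \in [N]^{d \times p}} W(I) = N^{pd}\, \EE\big[\langle \bT, \bpi_N^{\otimes p}\rangle^d\big].
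\end{equation}
The last equality holds because $\sum_{\bi \in [N]^p} T_{\bw_{\bi}} = N^p\langle \bT, \bpi_N^{\otimes p}\rangle$.
Every weight is nonnegative, since for independent $y_1, \dots, y_d \sim \mu_{\avg}$ the definition of $\bT$ gives
\begin{equation}
\label{eq:positive}
(p!)^d\, W(I) = \Ex_{\bx, \bx'}\, \Ex_{\bm y} \prod_{t=1}^d \ell_{\bx_{\bi_t}}(y_t)\,\ell_{\bx'_{\bi_t}}(y_t) = \Ex_{\bm y}\bigg[\Big(\Ex_{\bx}\prod_{t=1}^d \ell_{\bx_{\bi_t}}(y_t)\Big)^2\bigg] \geq 0.
\end{equation}

The next bound is Lemma~3.3 of \cite{Kun24b}, which builds on \cite[Theorem 3.5]{Kun24a} and, for binary observations, \cite[Appendix B]{BBKMW21}.
We give a complete proof from the same two ideas: positivity and the Efron--Stein decomposition \cite{ES81}.

\begin{lemma}
\label{lem:cadv}
$\displaystyle \CAdv_{\leq D}^2 \leq 1 + \sum_{1 \leq d \leq D} \frac{Z_d(n)}{d!}$.
\end{lemma}
\begin{proof}
Expand the likelihood ratio over families $F \subseteq \binom{[n]}{p}$:
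\[ \frac{d\PP}{d\QQ} = \Ex_{\bx}\prod_{S}\big(1 + \ell_{\bx_S}(Y_S)\big) = \sum_F L_F, \qquad L_F = \Ex_{\bx}\prod_{S \in F}\ell_{\bx_S}(Y_S). \]
For any $S \in F$, integrating $L_F$ over $Y_S \sim \mu_{\avg}$ gives zero, so $L_F$ is orthogonal in $L^2(\QQ)$ to every function that does not depend on $Y_S$.
Thus the $L_F$ are pairwise orthogonal, and those with $|F| > D$ are orthogonal to $V_{\leq D}$.
By Cauchy--Schwarz, $\CAdv_{\leq D}^2 \leq \sum_{|F| \leq D}\EE_{\QQ} L_F^2$.
The empty family contributes 1.

Let $|F| = d \geq 1$, and list the members of $F$, each in increasing order, as the rows of an array $I$.
By \eqref{eq:positive}, $\EE_{\QQ} L_F^2 = (p!)^d\, W(I)$.
Permuting the rows, and the entries within each row, produces $d!\,(p!)^d$ distinct arrays.
All have weight $W(I)$, because $\bT$ is symmetric.
Different families produce different arrays, and the arrays not produced have nonnegative weight.
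Hence $d!\sum_{|F| = d}\EE_{\QQ} L_F^2 \leq Z_d(n)$.
\end{proof}

\subsection{Shrinking the Population}

The following lemma is the main step.
Its proof opens with a count of distinct indices, of a kind familiar from lower bounds for block models and constraint satisfaction problems (for example \cite{HS17, KMOW17} and \cite[Section 6]{Mao26}).
We use that count only to compare two population sizes, and never enumerate the arrays or evaluate their weights.

\begin{lemma}[Shrinking]
\label{lem:shrink}
Let $\alpha = p - p_*/2$.
For all integers $M > p$ and $1 \leq d \leq n/(M-p)$,
\[ \frac{Z_d(n)}{d!} \leq \left(\frac{eM^p}{(M-p)^{\alpha}}\, n^{\alpha}\, d^{\frac{p_* - 2}{2}}\right)^d \EE\big[\langle \bT, \bpi_{Md}^{\otimes p}\rangle^d\big]. \]
\end{lemma}
\begin{proof}
Call a cell of an array $I$ \emph{shared} if its entry also occurs in another cell, possibly in the same row.
Suppose that some row has exactly $j < p_*$ shared cells.
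The variables $w_i$ indexed by its other $p - j$ cells each occur only once in the product defining $W(I)$.
Averaging over them turns that row's factor into an entry of $\bT^{(j)} = \bm 0$, so $W(I) = 0$.
An array of nonzero weight therefore has at least $p_* d$ shared cells, and so at most $pd - p_*d/2 = \alpha d$ distinct entries.

The weight of an array depends only on the partition of its cells into classes of equal entries.
A partition with $v$ classes arises from exactly $(N)_v$ arrays in $[N]^{d \times p}$.
With \eqref{eq:positive}, this shows that
\[ Z_d(N) = \sum_{v \leq \alpha d} c_v\,(N)_v, \qquad \text{where the } c_v \geq 0 \text{ do not depend on } N. \]

Put $N_0 = (M-p)d \leq n$.
For $v \leq \alpha d \leq pd$, every factor of $(Md)_v$ is at least $N_0$, so
\[ (n)_v \leq (n/N_0)^v N_0^v \leq (n/N_0)^{\alpha d}\,(Md)_v. \]
Multiplying by $c_v$ and summing gives $Z_d(n) \leq (n/N_0)^{\alpha d}\, Z_d(Md)$.
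Now substitute \eqref{eq:Z} with $N = Md$, and use $d! \geq (d/e)^d$ and $p - \alpha - 1 = (p_* - 2)/2$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:general}: General Marginal Order}

\begin{proof}
A probability vector has Euclidean norm at most 1, so $|\langle \bT, \bpi_N^{\otimes p}\rangle| \leq \|\bT\|_{\inj}$.
For large $n$ and $1 \leq d \leq D = D(n)$, Lemma~\ref{lem:shrink} with $M = p + 1$ gives
\[ \frac{Z_d(n)}{d!} \leq \Big(e(p+1)^p\, n^{\frac{2p - p_*}{2}} D^{\frac{p_* - 2}{2}}\,\|\bT\|_{\inj}\Big)^d \leq 2^{-d}. \]
By Lemma~\ref{lem:cadv}, $\CAdv_{\leq D}^2 \leq 2$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:two}: Marginal Order 2}

\begin{proof}
Let $n$ be large, and set $\Phi(\bnu) = n^{p-1}|\langle \bT, \bnu^{\otimes p}\rangle|$ for $\bnu = \bu + \bh \in \Delta$.
Since $\bT$ is symmetric and $\bT^{(0)}$ and $\bT^{(1)}$ vanish, the binomial theorem gives $\langle \bT, \bnu^{\otimes p}\rangle = \sum_{j = 2}^p\binom{p}{j}\langle \bT^{(j)}, \bh^{\otimes j}\rangle$.
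Also $\|\bh\|^2 = \|\bnu\|^2 - k^{-2} \leq 1$.
By the hypotheses and then Proposition~\ref{prop:taylor},
\[ \Phi(\bnu) \leq (1 - \epsilon)\frac{k^2}{2}\|\bh\|^2 + 2^pC\|\bh\|^3 \leq (1 - \epsilon)H(\bnu) + B\,H(\bnu)^{3/2}, \]
where $B = 2^{3/2}(k^2/2 + 2^pC)$.

For $t \geq 0$ we have $te^{1-t} \leq 1$ and $t^{3/2}e^{1-t} \leq 2$.
Taking $t = MH(\bnu)$, we obtain, for every $M > 0$ and $\bnu \in \Delta$,
\begin{equation}
\label{eq:pointwise}
eM\,\Phi(\bnu)\,e^{-MH(\bnu)} \leq \Big((1 - \epsilon)t + \frac{B}{\sqrt{M}}\,t^{3/2}\Big)e^{1-t} \leq 1 - \epsilon + \frac{2B}{\sqrt{M}}.
\end{equation}
Fix an integer $M > p$, depending only on $p, k, C, \epsilon$, so large that
\[ \rho = \Big(\frac{M}{M-p}\Big)^{p-1}\Big(1 - \epsilon + \frac{2B}{\sqrt{M}}\Big) < 1. \]
For $1 \leq d \leq n/M$, apply Lemma~\ref{lem:shrink} with $p_* = 2$, then Proposition~\ref{prop:types} with $N = Md$, then \eqref{eq:pointwise}:
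\begin{align*}
\frac{Z_d(n)}{d!}
&\leq \Big(\frac{M}{M-p}\Big)^{(p-1)d}\, \EE\big[(eM\,\Phi(\bpi_{Md}))^d\big] \\
&\leq \Big(\frac{M}{M-p}\Big)^{(p-1)d}(Md+1)^{k^2}\sup_{\bnu \in \Delta}\big(eM\,\Phi(\bnu)\,e^{-MH(\bnu)}\big)^d \\
&\leq (Md+1)^{k^2}\rho^d.
\end{align*}
With $\delta = 1/M$, Lemma~\ref{lem:cadv} gives $\CAdv_{\leq \delta n}^2 \leq \sum_{d \geq 0}(Md+1)^{k^2}\rho^d$, which is finite and independent of $n$.
\end{proof}

\section{Applications}

It remains to check the hypotheses of Theorem~\ref{thm:two} for the two corollaries.
The characteristic tensors were computed in \cite[Section 4]{Kun24b}, and we repeat the calculations briefly.

\subsection{Proof of Corollary~\ref{cor:sbm}: Graph and Hypergraph Block Models}

\begin{proof}
Let $s = \binom{n}{p-1}$ and $\bA = \overline{\bQ} - \frac{\lambda}{k}\one\one^{\top}$, and note that $q = \lambda/k^{p-1}$.
For these Bernoulli measures,
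\[ \EE_{\mu_{\avg}}[\ell_{\ba}\ell_{\bb}] = \frac{(Q_{\ba} - q)(Q_{\bb} - q)}{q(s - q)}. \]
Thus every marginal of $\bT_n$ has injective norm $O(n^{1-p})$.
Averaging over $p - 2$ indices gives, with $\otimes$ the Kronecker product,
\[ \bT_n^{(2)} = \frac{\bA \otimes \bA}{p!\,k^{2(p-2)}\,q(s-q)}, \qquad \text{so} \qquad \frac{p(p-1)}{k^2}\,n^{p-1}\|\bT_n^{(2)}\| \to \frac{(p-1)\|\bA\|^2}{k^{p-1}\lambda} < 1. \]
Since $\bA\one = \bm 0$, we also have $\bT_n^{(1)} = \bm 0$, and Theorem~\ref{thm:two} applies.
\end{proof}

\subsection{Proof of Corollary~\ref{cor:group}: Group Problems}

\begin{proof}
Here $p = 2$, $k = |G|$, and $\ell_{(g,h)}(y) = \frac{\gamma}{\sqrt{n}}(k\,\mathbb{I}\{y = gh^{-1}\} - 1)$.
Therefore
\[ T_{(g,g'),(h,h')} = \frac{\gamma^2}{2n}\big(k\,\mathbb{I}\{g^{-1}g' = h^{-1}h'\} - 1\big). \]
This matrix is $\gamma^2k^2/(2n)$ times the orthogonal projection onto the mean zero functions of $g^{-1}g'$.
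It is symmetric, has zero row sums, and has norm at most $\gamma^2k^2/(2n)$, so Theorem~\ref{thm:two} applies.
Replacing $gh^{-1}$ by $gh$ permutes the columns, which preserves the row sums and the norm.
The indicator becomes $\mathbb{I}\{gh = g'h'\}$, so the matrix is still symmetric when $G$ is abelian.
\end{proof}

\end{document}
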